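# How many modes does a discounted repeated game with vector losses need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamble, Loiseau and Walrand showed that the optimal frontier of a β-discounted repeated game with K loss components can be attained within ε by a controller with $(C/(\varepsilon(1-\beta)^2))^{K-1}$ modes. We show that the worst-case number of modes is
$$\Theta\Big(\frac1{\sqrt{\varepsilon(\varepsilon+1-\beta)}}\Big)^{K-1}$$
with absolute constants, except for a factor $\log^2(K/\varepsilon)$ in the base in one intermediate range of β. For fixed β the exponent of $1/\varepsilon$ is halved, and this is optimal. The number of modes, and the cost of computing the controller, stay bounded as $\beta\to1$. The main new tool is an isolation lemma: a small random Lipschitz perturbation of any set of grid points leaves few vertices on its lower convex hull.

## 1. Setting and results

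Let $K\ge2$, $d=K-1$, $\beta\in(0,1)$ and $\delta=1-\beta$. A *game* consists of finite action sets $A,B$ and losses $r:A\times B\to[0,1]^K$, extended linearly to mixed actions. Alice and Bob repeatedly choose actions simultaneously and observe each other's actions. Alice's loss is
$$R=\delta\,\mathbb E\sum_{t\ge1}\beta^{t-1}r(a_t,b_t)\in[0,1]^K .$$
This is the normalization of Kamble, Loiseau and Walrand [KLW]. A strategy *guarantees* $x$ if $R\le x$ coordinatewise against every strategy of Bob. Let $U$ be the set of vectors Alice can guarantee. Its lower Pareto frontier is the optimal frontier $\mathcal V^*$ of [KLW].

A *controller* has finitely many modes. In mode $i$ it plays a mixed action $\alpha_i$. After seeing $b$, it draws the next mode from a distribution $\mu_{i,b}$. It is *ε-optimal* if, for every $x\in U$, some initial distribution on its modes guarantees $x+\varepsilon\mathbf 1$. Let $M_K(\varepsilon,\beta)$ be the least $M$ such that every game has an ε-optimal controller with at most $M$ modes.

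### Previous results

[KLW] characterize $\mathcal V^*$ as the fixed point of a set-valued Bellman operator. Their approximation theorem (Proposition 5 of the arXiv version) produces, after $T$ iterations, a controller with $(N+1)^K-N^K$ modes and error at most
$$\frac{1-\beta^T}{N\delta}+2\beta^T+\frac{2-\beta^T-\beta^{T+1}}{N\delta^2}.$$
Hence
$$M_K(\varepsilon,\beta)^{1/d}\le \frac{C}{\varepsilon\delta^2}.\tag{1}$$
To my knowledge, (1) is the best published bound, and no lower bound on $M_K$ has been published.

Two related works treat neighbouring problems. Li and Shamma [LiS] compute approximately optimal strategies in the associated incomplete-information game, using linear programs over a truncated horizon. Lehrer and Solan [LeS] study approachability by finite automata for undiscounted averages.

### New results

Throughout, $c$ and $C$ are positive absolute constants, and $0<\varepsilon\le1/2$.

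**Theorem 1.** For all $K,\varepsilon,\beta$,
$$\frac{1}{480\sqrt{\varepsilon(\varepsilon+\delta)}}\ \le\ M_K(\varepsilon,\beta)^{1/d}\ \le\ C\min\Big\{\frac1{\sqrt{\varepsilon\delta}},\ \frac{\log^2(K/\varepsilon)}{\varepsilon}\Big\}.$$
If $\delta\ge\varepsilon$, or $\delta\le\varepsilon^2/(72d)$, or $K=2$, then the lower bound is attained up to an absolute constant:
$$M_K(\varepsilon,\beta)^{1/d}\le \frac C{\sqrt{\varepsilon(\varepsilon+\delta)}}.$$

The upper bounds hold even if Bob sees the current mode. As in [KLW], each transition has at most $K$ possible successors. The lower bound holds even if Bob only repeats one action forever. It shows that the exponential dependence on $K$, which [KLW] identify as the main drawback of their scheme, is unavoidable in the worst case.

**Theorem 2.** Controllers attaining these upper bounds can be computed by a zero-error randomized algorithm. The expected number of arithmetic operations, random draws and linear programs, and the size of each program, are at most $(K/\varepsilon)^{CK}(|A|+|B|)^C$, independently of β.

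The exponents remain optimal if only one target matters. Let $M^{\rm one}_K(\varepsilon,\beta)\le M_K(\varepsilon,\beta)$ be defined like $M_K$, except that the controller may depend on the target $x\in U$.

**Theorem 3.** Always $M^{\rm one}_K(\varepsilon,\beta)^{1/d}\ge c\sqrt{\beta/\varepsilon}$. If $\delta\le\varepsilon^2$, then $M^{\rm one}_K(\varepsilon,\beta)^{1/d}\ge c/\varepsilon$.

For a numerical comparison, take $K=2$, $\beta=0.99$ and $\varepsilon=0.01$. The guarantee of [KLW] requires about $4\cdot10^6$ modes. Proposition 7 below, with $N=71$ and $T$ large, requires 285.

Section 3 combines classical tools. The main new arguments are in Sections 4, 5 and 7.

## 2. Preliminaries

Write $|\cdot|$ for the Euclidean norm and $\wedge$ for the coordinatewise minimum. For $y\in\mathbb R^d$, $s\in\mathbb R$ and $x\in\mathbb R^K$, put
$$[y,s]=(y_1+s,\dots,y_d+s,s),\qquad y(x)=(x_j-x_K)_{j\le d}.$$
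Thus $x=[y(x),x_K]$. We identify a probability vector $\lambda\in\Delta\subset\mathbb R^K$ with its first $d$ coordinates $p\in\Sigma=\{p\ge0:\sum_jp_j\le1\}$. Then
$$\lambda\cdot[y,s]=s+p\cdot y.$$

For finite nonempty $X\subset\mathbb R^K$, let $\operatorname{up}X=\operatorname{conv}X+\mathbb R^K_+$. By separation,
$$x\in\operatorname{up}X\iff \lambda\cdot x\ge\min_{x'\in X}\lambda\cdot x'\quad\text{for all }\lambda\in\Delta.\tag{2}$$
Call a set *admissible* if it equals $\operatorname{up}X$ for a finite nonempty $X\subset[0,1]^K$. Equivalently, it is a nonempty upward-closed polyhedron in $\mathbb R^K_+$ that is closed under $x\mapsto x\wedge\mathbf 1$.

The Bellman operator is
$$\Phi V=\{x:\ \exists\alpha\ \forall b\ \exists x^b\in V\ \text{ with }\ x\ge\delta r(\alpha,b)+\beta x^b\}.$$
It is monotone, preserves convexity and admissibility, and satisfies $\Phi(V+t\mathbf 1)=\Phi V+\beta t\mathbf 1$. Following [APS], call $V$ *self-generating* if $V\subset\Phi V$.

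The next two lemmas are the standard dynamic programming facts, as in [KLW].

**Lemma 4.** If $V$ is convex and $U\subset V$, then $U\subset\Phi V$.

*Proof.* Take a strategy guaranteeing $x$, with first mixed action α. Let $x^{a,b}_k$ be the worst-case $k$-th loss of its continuation after $(a,b)$. Then $x^{a,b}\in U\subset V$. For each $b$ and $k$, Bob can play $b$ and then nearly maximize coordinate $k$. Hence $x\ge\delta r(\alpha,b)+\beta\sum_a\alpha_ax^{a,b}$, and the last sum lies in $V$. ∎

**Lemma 5.** Let $P=\operatorname{up}X$, and suppose $X+\delta\gamma\mathbf 1\subset\Phi P$. Then a controller with mode set $X$ guarantees each vector of $P+\gamma\mathbf 1$ from a suitable initial distribution, even if Bob sees the mode. Each transition has at most $K$ successors.

*Proof.* Put $v_x=x+\gamma\mathbf 1$. The hypothesis gives mixed actions $\alpha_x$ and distributions $\mu_{x,b}$ on $X$ with
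$$v_x\ge\delta r(\alpha_x,b)+\beta\sum_{x'}\mu_{x,b}(x')\,v_{x'}\qquad\text{for all }x,b.\tag{3}$$
Lower the mean of $\mu_{x,b}$ in the direction $-\mathbf 1$ until it reaches the boundary of $\operatorname{conv}X$ in $\mathbb R^K$. By Carathéodory's theorem in a supporting hyperplane, the new mean is a convex combination of at most $K$ points of $X$. Inequality (3) is preserved.

If $x_t$ is the mode at time $t$, then (3) gives $\mathbb Ev_{x_t}\ge\delta\,\mathbb Er(a_t,b_t)+\beta\,\mathbb Ev_{x_{t+1}}$. Multiplying by $\beta^{t-1}$ and summing gives $R\le\mathbb Ex_1+\gamma\mathbf 1$. ∎

We will use the index set
$$Z_N=\Big\{w\in\tfrac1N\mathbb Z^d:\ w\le\mathbf 1,\ \sum_j(1-w_j)\le4d\Big\},\qquad |Z_N|=\binom{4dN+d}{d}\le(14N)^d .$$
We will also use the paraboloid $z(q)=[-q,\ |q|^2/(2d)]$, $q\in\mathbb R^d$. It satisfies
$$\lambda\cdot z(q)=\frac{|q-dp|^2-|dp|^2}{2d},\tag{4}$$
where $dp$ is the vector $p$ multiplied by $d$.

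## 3. A second-order scheme

The following is a linear-programming version of the polytope approximation of Dudley [Du] and Bronshtein–Ivanov [BI].

**Lemma 6.** For admissible $V$ there is a set $X\subset V\cap[0,1]^K$ with $|X|\le|Z_N|$ such that $\Gamma V:=\operatorname{up}X$ satisfies
$$V+\tfrac1{4N^2}\mathbf 1\subset\Gamma V\subset V.$$

*Proof.* Let χ be the piecewise linear interpolant of $t^2$ at the points of $\frac1N\mathbb Z$. Then $t^2\le\chi(t)\le t^2+1/(4N^2)$. For each $w\in Z_N$, put into $X$ one minimizer over $V\cap[0,1]^K$ of
$$x_K+\frac1{2d}\sum_j\chi\big(y_j(x)-w_j\big).$$
This is a linear program.

Fix λ, and let $x^*=[y^*,s^*]\in[0,1]^K$ minimize $\lambda\cdot x$ over $V$. Let $w$ be a point of $\frac1N\mathbb Z^d$ nearest to $y^*-dp$. Then $w\in Z_N$, and $y^*-w=dp+e$ with $\|e\|_\infty\le1/(2N)$. If $x=[y,s]$ is the point chosen for $w$, then
$$\frac1{8N^2}\ \ge\ s-s^*+\frac{|y-w|^2-|y^*-w|^2}{2d}
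=\lambda\cdot(x-x^*)+\frac{|y-y^*+e|^2-|e|^2}{2d}.$$
Since $|e|^2/(2d)\le1/(8N^2)$, we get $\lambda\cdot(x-x^*)\le1/(4N^2)$. Now apply (2). ∎

One factor $1/\delta$ in (1) comes from extracting a policy from the last iterate. We avoid it by keeping all iterates, in the spirit of Scherrer and Lesner [SL], and then sparsifying once.

**Proposition 7.** Let $P_0=\operatorname{up}\{\mathbf 1\}$, $P_{t+1}=\Gamma\Phi P_t$, and $W=\operatorname{conv}(P_0\cup\dots\cup P_T)$.

(a) $W$ is admissible and self-generating, and $U+\big(\beta^T+\frac1{4N^2\delta}\big)\mathbf 1\subset W$.

(b) There is a controller with at most $|Z_N|$ modes that is $\big(\beta^T+\frac1{2N^2\delta}\big)$-optimal.

*Proof.* Put $\eta=1/(4N^2)$.

(a) The generators of $P_0,\dots,P_T$ together generate $W$, so $W$ is admissible. We have $P_0\subset\Phi P_0\subset\Phi W$, and $P_{t+1}\subset\Phi P_t\subset\Phi W$ for $t<T$. Convexity gives $W\subset\Phi W$.

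Clearly $U+\mathbf 1\subset P_0$. If $U+e_t\mathbf 1\subset P_t$, then Lemmas 4 and 6 give $U+(\beta e_t+\eta)\mathbf 1\subset P_{t+1}$. So we may take $e_T\le\beta^T+\eta/\delta$.

(b) Let $P=\Gamma W$. Then
$$P+\beta\eta\mathbf 1\subset\Phi W+\beta\eta\mathbf 1=\Phi(W+\eta\mathbf 1)\subset\Phi P.$$
Apply Lemma 5 with $\gamma=\beta\eta/\delta$. The total error is at most $e_T+\eta+\gamma\le\beta^T+2\eta/\delta$. ∎

Taking $N=\lceil(\varepsilon\delta)^{-1/2}\rceil$ and $T=\lceil\delta^{-1}\ln(4/\varepsilon)\rceil$ gives
$$M_K(\varepsilon,\beta)^{1/d}\le 28/\sqrt{\varepsilon\delta}.\tag{5}$$
The same choice gives an admissible set $W$, used below, with
$$W\subset\Phi W,\qquad U+\tfrac\varepsilon2\mathbf 1\subset W.\tag{6}$$

## 4. Isolating few modes

The guaranteed vector moves by only $O(\delta)$ in a round. Raising each point $x$ by $\psi(x)\mathbf 1$, where ψ is bounded by θ and θ-Lipschitz, therefore costs $O(\theta\delta)$ per round and $O(\theta)$ in total. We choose ψ so that almost all points become redundant.

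The counting argument is in the spirit of the isolation lemma [MVV] and smoothed analysis [ST]. The noise is the binary-tree mechanism from differential privacy [DNPR, CSS].

**Lemma 8 (Lipschitz isolation).** Let $L\ge2$ be an integer, $n=2^{L-2}$, and $0<\theta\le1$. Let $X\subset\{0,\frac1n,\dots,1\}^K$ be nonempty. There are $\psi:X\to\mathbb R$ and $X'\subset X$ such that:

1. $|\psi(x)|\le\theta$ and $|\psi(x)-\psi(x')|\le\theta\|x-x'\|_\infty$ for all $x,x'\in X$;
2. $\operatorname{up}\{x+\psi(x)\mathbf 1:x\in X\}=\operatorname{up}\{x+\psi(x)\mathbf 1:x\in X'\}$;
3. $|X'|\le3\,(100L^2/\theta)^d$.

The random construction below succeeds with probability at least $1/3$.

*Proof.* Bisect $[-1,1]$ repeatedly to obtain $L$ levels of dyadic intervals. The last level has $2^{L-1}$ intervals of length $1/n$. Put
$$\sigma=\frac{\theta}{12dL},\qquad h=\frac\sigma L .$$
For each $j\le d$ and each dyadic interval $I$, draw $\xi_{j,I}$ independently with density $e^{-|t|/\sigma}/(2\sigma)$. Define
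$$\psi_\xi(x)=\sum_{j\le d}\sum_I\xi_{j,I}\,\operatorname{length}\big(I\cap[-1,y_j(x)]\big).$$

*Size of ψ.* The $j$-th summand is a piecewise linear function of $y_j$. On each smallest interval, its slope is a sum of $L$ independent coefficients. Let $D_j$ be the largest absolute slope. Since $\mathbb Ee^{\pm\xi_{j,I}/(2\sigma)}=4/3$,
$$\mathbb Ee^{D_j/(2\sigma)}\le2\cdot2^{L-1}(4/3)^L\le e^L .$$
Jensen's inequality gives $\mathbb ED_j\le2\sigma L$. Both $\max|\psi_\xi|$ and the Lipschitz constant of $\psi_\xi$ are at most $2\sum_jD_j$, whose mean is at most $\theta/3$. So property 1 fails with probability at most $1/3$.

*The set $X'$.* For $p\in\mathbb R^d$, put
$$f_{p,\xi}(x)=x_K+p\cdot y(x)+\psi_\xi(x).$$
Let $E_x$ be the set of ξ for which $x$ minimizes $f_{p,\xi}$ over $X$ for some $p\in\Sigma$. Let $X'=\{x:\xi\in E_x\}$. Property 2 follows from (2).

Let $\Sigma_h=\{p\ge-h\mathbf 1:\sum_jp_j\le1\}$, which has volume $(1+dh)^d/d!$. Let $G_x$ be the set of ξ for which
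$$\{p\in\Sigma_h:\ x\text{ is the unique minimizer of }f_{p,\xi}\text{ over }X\}$$
has volume at least $h^d$. For fixed ξ, these subsets of $\Sigma_h$ are disjoint. Therefore
$$\sum_{x\in X}\Pr(G_x)\le\frac{(1+dh)^d}{d!\,h^d}.\tag{7}$$

*A small shift maps $E_x$ into $G_x$.* Fix $x$. Up to endpoints, each interval $[y_j(x),1]$ is a disjoint union of at most $L$ dyadic intervals. Let $s_x$ be the coefficient vector equal to $h$ at the corresponding pairs $(j,I)$ and zero elsewhere. Then $\|s_x\|_1\le dLh=d\sigma$, and
$$\psi_{\xi+s_x}(x')=\psi_\xi(x')+h\sum_j\big(y_j(x')-y_j(x)\big)_+ .$$

Suppose $\xi\in E_x$, with witness $p\in\Sigma$. Let $v\in(0,h)^d$, so that $p-v\in\Sigma_h$. For $x'\ne x$, put $w=y(x')-y(x)$. Then
$$f_{p-v,\,\xi+s_x}(x')-f_{p-v,\,\xi+s_x}(x)=\big(f_{p,\xi}(x')-f_{p,\xi}(x)\big)+\sum_j\big(h(w_j)_+-v_jw_j\big).$$
The first bracket is nonnegative. If $w\neq0$, the sum is positive. If $w=0$, the first bracket equals $x'_K-x_K\ne0$, so it is positive. Thus $x$ is the unique minimizer on a cube of volume $h^d$. This proves $E_x+s_x\subset G_x$.

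*Counting.* Translation by $s_x$ changes the density of ξ by a factor of at most $e^{\|s_x\|_1/\sigma}\le e^d$. Hence $\Pr(E_x)\le e^d\Pr(G_x)$. By (7) and $d!\ge(d/e)^d$,
$$\mathbb E|X'|\le\Big(e^2\Big(1+\frac1{dh}\Big)\Big)^d=\Big(e^2\Big(1+\frac{12L^2}\theta\Big)\Big)^d\le\Big(\frac{100L^2}{\theta}\Big)^d .$$
So property 3 fails with probability at most $1/3$. ∎

**Proposition 9.** $M_K(\varepsilon,\beta)^{1/d}\le C\varepsilon^{-1}\log^2\big(1/(\varepsilon\delta)\big)$.

*Proof.* Take $W$ from (6). Let $n$ be the least power of two with $n\ge8/(\varepsilon\delta)$, and let $\theta=\varepsilon/16$. Apply Lemma 8 to $X=W\cap\{0,\frac1n,\dots,1\}^K$. Write $\tilde x=x+\psi(x)\mathbf 1$ and
$$P=\operatorname{up}\{\tilde x:x\in X\}=\operatorname{up}\{\tilde x:x\in X'\}.$$
Truncating a point of $W$ at $\mathbf 1$ and rounding up to the grid gives a point of $X$. Hence $W+(1/n+\theta)\mathbf 1\subset P$.

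Let $x\in X$. Since $W$ is self-generating and upward closed, there is α such that
$$x^b:=\frac{x-\delta r(\alpha,b)}\beta\in W\qquad\text{for all }b.$$
Note that $\beta\|x^b-x\|_\infty=\delta\|x-r(\alpha,b)\|_\infty\le\delta$. Let $x'\in X$ be $x^b\wedge\mathbf 1$ rounded up to the grid. Then $x'\le x^b+\frac1n\mathbf 1$ and $\beta\|x'-x\|_\infty\le\delta+1/n\le2\delta$. Consequently
$$\delta r(\alpha,b)+\beta\tilde x'-\tilde x\le\Big(\frac1n+\beta\big(\psi(x')-\psi(x)\big)-\delta\psi(x)\Big)\mathbf 1\le\Big(\frac1n+3\theta\delta\Big)\mathbf 1 .$$
Since $\tilde x'\in P$, Lemma 5 applies to $\{\tilde x:x\in X'\}$ with $\gamma=1/(n\delta)+3\theta$. The total error is at most
$$\frac\varepsilon2+\frac1n+\theta+\gamma\le\frac\varepsilon2+\frac2{n\delta}+4\theta\le\varepsilon .$$
The number of modes is bounded by Lemma 8 with $L=2+\log_2n$. ∎

## 5. Two cases without logarithms

### 5.1 Discount factors very close to one

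Let $u(\lambda)=\min_\alpha\max_b\lambda\cdot r(\alpha,b)$, and consider Blackwell's set [Bl]
$$U_0=\{x:\lambda\cdot x\ge u(\lambda)\text{ for all }\lambda\in\Delta\}.$$
Bob can repeat an optimal mixed action of the scalar game $\lambda\cdot r$, so $U\subset U_0$.

We add a small multiple of a discretized paraboloid to a lattice approximation of $U_0$. The paraboloid absorbs the movement in each round, and the lattice structure bounds the number of vertices.

**Proposition 10.** Suppose $\delta/\beta\le1/(dN^2)$. Then a controller with at most $|Z_N|$ modes guarantees $x+\frac5N\mathbf 1$ for every $x\in U_0\cap[0,1]^K$, from suitable initial distributions. In particular, it is $5/N$-optimal.

*Proof.* Fix a finite $1/N$-net of Δ in the $\ell_1$ norm. Let $X_0$ be the set of $x\in\{0,\frac1N,\dots,1\}^K$ satisfying $\lambda\cdot x\ge u(\lambda)$ on this net. For $x\in[0,1]^K$, the function
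$$u(\lambda)-\lambda\cdot x=\min_\alpha\max_b\lambda\cdot(r(\alpha,b)-x)$$
is 1-Lipschitz in λ for the $\ell_1$ norm. Hence
$$\lambda\cdot x\ge u(\lambda)-1/N\qquad(x\in X_0,\ \lambda\in\Delta).\tag{8}$$
Every point of $U_0\cap[0,1]^K$ rounds up to a point of $X_0$.

Call λ *generic* if $\lambda\cdot x$ has a unique minimizer $x_\lambda$ on $X_0$ and $dp$ has a unique nearest point $q_\lambda$ in $\frac1N\mathbb Z^d$. Generic vectors are dense in Δ. By (4), for every $\eta>0$ the pair $(x_\lambda,q_\lambda)$ is the unique minimizer of $\lambda\cdot(x+\eta z(q))$ over $X_0\times\frac1N\mathbb Z^d$. Set
$$\eta=\frac2{dN},\qquad X=\{x_\lambda+\eta z(q_\lambda):\lambda\text{ generic}\},\qquad P=\operatorname{up}X.$$

*Number of modes.* We have $q_\lambda\ge0$ and $\sum_jq_{\lambda,j}\le2d$. Therefore $y(x_\lambda)-q_\lambda\in Z_N$. Suppose two generic vectors $\lambda,\lambda'$ give the same element of $Z_N$. Then
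$$x_\lambda+z(q_\lambda)-x_{\lambda'}-z(q_{\lambda'})=t\mathbf 1$$
for some $t$. Apply the minimizing property with coefficient 1 in place of η. At λ it gives $t\le0$, and at $\lambda'$ it gives $t\ge0$. Uniqueness then shows that the two pairs coincide. Thus $|X|\le|Z_N|$.

By (2) and density, $P$ contains $x+\eta z(q)$ for all $x\in X_0$ and $q\in\frac1N\mathbb Z^d$. Taking $q=0$ gives $X_0\subset P$.

*One round.* Fix a generic λ, and write $x=x_\lambda$, $q=q_\lambda$. Let α attain $u(\lambda)$. Given $b$, write $r(\alpha,b)-x=[g,s]$. Then $\|g\|_\infty\le2$, and $s+p\cdot g\le1/N$ by (8). Since $\|q/d-p\|_1\le1/(2N)$,
$$s+q\cdot g/d\le2/N.\tag{9}$$

Put $m=\delta g/(\beta\eta)$. The hypothesis gives $\|m\|_\infty\le1/N$. Define a random lattice point $q'$ by moving each $q_j$ by $\operatorname{sign}(m_j)/N$ with probability $N|m_j|$. Then $\mathbb Eq'=q+m$, and
$$\frac{\beta\eta}{2d}\,\mathbb E|q'-q|^2=\frac{\beta\eta\|m\|_1}{2dN}\le\frac\delta N.\tag{10}$$
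The point $x+\eta\,\mathbb Ez(q')$ lies in $P$. Moreover,
$$\begin{aligned}
&\delta r(\alpha,b)+\beta\big(x+\eta\,\mathbb Ez(q')\big)-\big(x+\eta z(q)\big)\\
&\quad=\delta[g,s]+\beta\eta\big(\mathbb Ez(q')-z(q)\big)-\delta\eta z(q)\\
&\quad=\Big(\delta\big(s+q\cdot g/d\big)+\frac{\beta\eta}{2d}\,\mathbb E|q'-q|^2\Big)\mathbf 1-\delta\eta z(q).
\end{aligned}$$
Each coordinate of $-z(q)$ is at most $\max_t\,(t-t^2/(2d))=d/2$. With (9) and (10), the last line is therefore at most $(4\delta/N)\mathbf 1$.

Lemma 5 applies with $\gamma=4/N$, and rounding the target costs another $1/N$. The final assertion holds because $x\wedge\mathbf 1\in U_0\cap[0,1]^K$ for every $x\in U$. ∎

### 5.2 Two components

**Proposition 11.** $M_2(\varepsilon,\beta)\le\lceil8/\varepsilon\rceil+1$ for every β.

*Proof.* Take $W$ from (6), and let $N=\lceil8/\varepsilon\rceil$. For $j=0,\dots,N$, let $x^{(j)}=[y_j,s_j]\in[0,1]^2$ minimize $s+jy/N$ over $[y,s]\in W$. Comparing the optimality inequalities shows $y_0\ge\dots\ge y_N$. Put $P=\operatorname{up}\{x^{(0)},\dots,x^{(N)}\}$. We claim that
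$$[y,s]+\frac{|y-y_i|}N\mathbf 1\in P\qquad\text{for all }[y,s]\in W\text{ and all }i.\tag{11}$$

For each $j$ we have $s\ge s_j+j(y_j-y)/N$. If $y\ge y_0$, this gives $[y,s]\ge x^{(0)}$. If $y\le y_N$, it gives $[y,s]\ge x^{(N)}$. Otherwise write $y=(1-t)y_j+ty_{j+1}$ with $t\in[0,1]$. Averaging the inequalities for $j$ and $j+1$ gives
$$s\ge(1-t)s_j+ts_{j+1}-t(1-t)(y_j-y_{j+1})/N.$$
Also $t(1-t)(y_j-y_{j+1})\le\min(|y-y_j|,|y-y_{j+1}|)\le|y-y_i|$. This proves (11).

By (11) and admissibility, $W+\frac2N\mathbf 1\subset P$. For each $i$, choose α with $x^b=(x^{(i)}-\delta r(\alpha,b))/\beta\in W$ for all $b$. Then $\beta|y(x^b)-y_i|\le2\delta$. By (11), Lemma 5 applies with $\gamma=2/N$. The total error is at most $\varepsilon/2+4/N\le\varepsilon$. ∎

## 6. Proof of the upper bounds and of Theorem 2

Bound (5) always holds. When $\delta\ge\varepsilon$, it has the order of the lower bound. When $\delta<\varepsilon$, the lower bound has order $1/\varepsilon$. The remaining upper bounds follow from three cases.

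- If $\delta\le\varepsilon^2/(72d)$, take $N=\lceil5/\varepsilon\rceil\le6/\varepsilon$. Then $\delta/\beta\le2\delta\le1/(dN^2)$, and Proposition 10 gives $M_K^{1/d}\le84/\varepsilon$.
- If $\delta>\varepsilon^2/(72d)$, then $\log(1/(\varepsilon\delta))\le C\log(K/\varepsilon)$. Proposition 9 gives $M_K^{1/d}\le C\varepsilon^{-1}\log^2(K/\varepsilon)$.
- If $K=2$, Proposition 11 removes the logarithm from the second case.

This proves all upper bounds in Theorem 1.

For Theorem 2, each of the following is a linear program:

- testing membership in $\operatorname{up}X$;
- choosing a point in Lemma 6, when $V$ is $\operatorname{up}X$ or $\Phi(\operatorname{up}X)$;
- choosing a point in Proposition 11;
- finding the mixed action and transitions of one mode in Lemma 5.

Repeated membership tests reduce any generating set to the vertices of the polyhedron, and these belong to every generating set.

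Suppose $\delta\le\varepsilon^2/(72d)$. Solve the scalar games on a net of size $(KN)^{O(K)}$ to obtain $X_0$. Then discard redundant points from
$$\{x+\eta z(q):x\in X_0,\ q\in\tfrac1N\mathbb Z^d\cap[0,d]^d\}.$$
This set generates the polyhedron $P$ of Proposition 10 and has $(K/\varepsilon)^{O(K)}$ points.

Otherwise $1/\delta\le72d/\varepsilon^2$. The parameters $N,T,n$ in Propositions 7, 9 and 11 are then polynomial in $K/\varepsilon$, so every finite set used has $(K/\varepsilon)^{O(K)}$ points. The conclusions of Lemma 8 can be checked within the stated cost, and at most three trials are needed on average. ∎

## 7. Lower bounds

### 7.1 The hard games

Fix $M\ge1$, and put $\tau=1/(24M^{1/d})$. Choose an even integer $n\ge\max(1/\tau,1/\delta,1/\varepsilon)$. Let
$$A=B=\{0,\tfrac1n,\dots,1\}^d .$$
Choose $\rho\in\{\frac1n,\dots,1\}$. Let $\pi(a,b)\in A$ be obtained by moving each $a_j$ toward $b_j$ by $\min(\rho,|a_j-b_j|)$. Define
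$$\kappa=\frac{\delta}{2(\delta+2\rho)},\qquad x(a)=\tfrac12\mathbf 1+\kappa z(a),\qquad r(a,b)=\frac{x(a)-\beta\,x(\pi(a,b))}{\delta}.$$
On $[0,1]^d$ we have $\|z(a)\|_\infty\le1$ and $\|z(a)-z(a')\|_\infty\le2\|a-a'\|_\infty$. Hence $\|z(a)-\beta z(\pi(a,b))\|_\infty\le\delta+2\rho$, and $r(a,b)\in[0,1]^K$.

If Alice plays $a_1=a$ and $a_{t+1}=\pi(a_t,b_t)$, her discounted loss telescopes to $x(a)$. Thus
$$x(a)\in U\quad\text{for every }a\in A.\tag{12}$$

Let $\lambda_b\in\Delta$ correspond to $p=b/d$. By (4),
$$\lambda_b\cdot(x(a)-x(b))=\frac{\kappa}{2d}|a-b|^2.\tag{13}$$
It follows that
$$\lambda_b\cdot(r(a,b)-x(b))=\frac{\kappa}{2d\delta}\Big(|a-b|^2-\beta|\pi(a,b)-b|^2\Big)\ge\frac\kappa{2d\delta}\sum_jH(a_j-b_j),\tag{14}$$
where $H(t)=t^2-(|t|-\rho)_+^2$. This Huber function is even and convex. For $t\ge0$ it is increasing and satisfies $H(t)\ge\min(t^2,\rho t)$.

Consider any controller with at most $M$ modes. Let $\bar a_i\in[0,1]^d$ be the mean of $\alpha_i$. Call $b\in B$ *far* if $\|\bar a_i-b\|_1\ge d\tau$ for every $i$.

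**Lemma 12.** At least half of the points of $B$ are far. If $b$ is far and $R^b$ is the controller's loss when Bob always plays $b$, then for every initial distribution
$$\lambda_b\cdot(R^b-x(b))\ge\frac{\min(\tau^2,\rho\tau)}{4(\delta+2\rho)}.\tag{15}$$

*Proof.* The cubes of side $1/n$ centred at the points that are not far have disjoint interiors. They lie in the union of at most $M$ balls of $\ell_1$-radius $2d\tau$. This union has volume at most
$$M\frac{(4d\tau)^d}{d!}\le M(4e\tau)^d=(e/6)^d<\tfrac12 .$$
So at most $n^d/2$ points are not far.

For far $b$, apply Jensen's inequality to (14), first over $a\sim\alpha_i$ and then over coordinates. This gives $\lambda_b\cdot(r(\alpha_i,b)-x(b))\ge\frac\kappa{2\delta}H(\tau)$ for every mode $i$. Since $R^b$ is a convex combination of the vectors $r(\alpha_i,b)$, (15) follows. ∎

### 7.2 The lower bound in Theorem 1

Take $M=M_K(\varepsilon,\beta)$ and $\rho=\lceil n\delta\rceil/n\in[\delta,2\delta]$. Choose an ε-optimal controller with at most $M$ modes, and a far point $b$. By (12), some initial distribution gives $R^b\le x(b)+\varepsilon\mathbf 1$. Then (15) yields
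$$\varepsilon\ge\tfrac1{20}\min(\tau^2/\delta,\ \tau).$$
Therefore $\tau\le20\sqrt{\varepsilon(\varepsilon+\delta)}$. Substituting $\tau=1/(24M^{1/d})$ completes the proof of Theorem 1. ∎

This argument never uses the transition rule. It bounds the number of distinct mixed actions Alice needs, even if her memory is unlimited.

### 7.3 Proof of Theorem 3

Take $M=M_K^{\rm one}(\varepsilon,\beta)$.

For the first bound take $\rho=1$, so that $\pi(a,b)=b$. Let $o=(\frac12,\dots,\frac12)\in A$. Choose a controller with at most $M$ modes that guarantees $x(o)+\varepsilon\mathbf 1$. Let Bob draw $b$ uniformly from $B$ and repeat it. By (13) and the equality in (14),
$$\frac\kappa{2d}\sum_{t\ge1}\beta^{t-1}\,\mathbb E|a_t-b|^2=\mathbb E\,\lambda_b\cdot(R^b-x(b))\le\frac\kappa{2d}\,\mathbb E|o-b|^2+\varepsilon .$$
The action $a_1$ is independent of $b$, and $\mathbb Eb=o$. Hence $\mathbb E|a_1-b|^2\ge\mathbb E|o-b|^2$. For $t\ge2$, Lemma 12 and the Jensen and Cauchy–Schwarz inequalities give $\mathbb E|a_t-b|^2\ge d\tau^2/2$. Thus
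$$\varepsilon\ge\frac{\kappa\beta\tau^2}{4\delta}\ge\frac{\beta\tau^2}{24},$$
which is the first bound.

Now let $\delta\le\varepsilon^2$, and take $\rho=\lceil n\varepsilon\rceil/n\in[\varepsilon,2\varepsilon]$. Choose a controller with at most $M$ modes that guarantees $x(0)+\varepsilon\mathbf 1$. By (13), $\lambda_b\cdot(x(0)-x(b))\le\kappa/2\le\varepsilon$ for every $b$. For a far point $b$, (15) gives
$$2\varepsilon\ge\frac{\min(\tau^2,\varepsilon\tau)}{20\varepsilon}.$$
So $\tau\le40\varepsilon$, which is the second bound. ∎

### 7.4 A fixed game: prediction with K experts

The action sets above grow with the accuracy. For the finite-mode program of [KLW, Section 6], the exponent $d$ is already sharp in the experts game. This game has $A=\{1,\dots,K\}$, $B=\{0,1\}^K$ and regrets $r_k(a,b)=b_a-b_k$.

The program minimizes $t$ over controllers with $M$ modes and vectors $(v_i)$ satisfying (3), subject to $v_0=t\mathbf 1$. Call its value $t_M(\beta)$.

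**Corollary 13.** For every β, $t_M(\beta)\ge\frac14M^{-1/d}$. If $\delta/\beta\le M^{-2/d}/d$, then $t_M(\beta)\le300\,M^{-1/d}$.

*Proof.* Take a feasible solution. Given λ, choose $i$ minimizing $\lambda\cdot v_i$. Then (3) gives
$$(\alpha_i-\lambda)\cdot b=\lambda\cdot r(\alpha_i,b)\le\lambda\cdot v_i\le t\qquad\text{for all }b.$$
So $\|\alpha_i-\lambda\|_1\le2t$. Hence $M$ balls of volume $(4t)^d/d!$ cover Σ, which has volume $1/d!$. This proves the lower bound.

If $M<15^d$, the upper bound holds because $t=1$ is feasible. Otherwise let $N=\lfloor M^{1/d}/15\rfloor$, and apply Proposition 10 to the game $(r+\mathbf 1)/2$. Choosing $\alpha=\lambda$ shows that $\frac12\mathbf 1\in U_0$ for this game. After rescaling, we obtain a solution of (3) with at most $(14N)^d$ modes in which some average of the $v_i$ is at most $\frac{10}N\mathbf 1$. Add a start mode using the same average of the mixed actions and transitions, with $v_0=\frac{10}N\mathbf 1$. By linearity it satisfies (3). Finally, $(14N)^d+1\le M$ and $10/N\le300M^{-1/d}$. ∎

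## 8. What remains open

For $K\ge3$ and $\varepsilon^2/(72d)<\delta<\varepsilon$, the two bounds on $M_K^{1/d}$ differ by a factor of at most $C\log^2(K/\varepsilon)$. I do not know whether a logarithm is necessary there. The joint dependence of $M_K^{\rm one}$ on ε and β, between the two regimes settled by Theorem 3, is also not determined here.
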